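\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Fam}{\mathscr{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\new}{\mathrm{new}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
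\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\SSupp}{SS}

\title{Refined Limit Multiplicity for Long Hecke Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the cuspidal representations of $\PGL_r$ of exact conductor $N$ over a function field with constant field $\FF_q$. We prove that the average of a Hecke operator of norm $Q$ over this family equals its Plancherel integral up to an error $O(Q^{\epsilon}|N|^{-\delta+\epsilon})$, where $\delta>0$ depends only on $r$ and $\epsilon=O_r(1/\log q)$. Thus for any $A$, and any fixed $q$ that is large in terms of $A$ and $r$, limit multiplicity holds with a power saving for all Hecke operators of norm up to $|N|^A$. The proof finds cancellation among the non-identity terms of the trace formula by bounding the singular support of the Hecke kernel.
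\end{abstract}

\maketitle

\section{Introduction}

A limit multiplicity theorem says that the average of a Hecke operator over the automorphic representations of level $N$ approaches its integral against Plancherel measure. In applications the operator has to grow with the level. The usual proofs allow this only up to a fixed power of the level, because they bound the non-identity terms of the trace formula one at a time. Our goal is to pass this barrier over function fields.

The subject goes back to DeGeorge and Wallach \cite{DW78}, and at finite places to Sarnak \cite{Sar87} and Serre \cite{Ser97}. The following results are the most relevant here.
\begin{itemize}
\item For a fixed test function, limit multiplicity is known in great generality; see \cite{ABB17, FLM15, FL18}. Binder \cite{Bin16} refined it, for division algebras, to the representations of exact conductor $N$, each counted once. Brumley and Mili\'cevi\'c \cite{BM18} count cusp forms on $\GL_r$ by analytic conductor.
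\item Shin and Templier \cite{ST16} let the Hecke operator vary. For an operator of norm $Q$ their error term has the shape $Q^a|N|^{-b}$ with fixed $a,b>0$. For $\GL_2$, Petrow \cite{Pet18} enlarges the classical range by means of the Petersson formula, but $Q$ is still limited to a fixed power of the level.
\item Over function fields, Sawin and Templier \cite{ST21} realize the Hecke kernels of certain supercuspidal families as perverse sheaves. They obtain estimates as the constant field grows, with the level and the operator fixed.
\end{itemize}

To state our result, let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over $\FF_q$, with function field $F$ and ad\`ele ring $\AAA$. Let $G=\PGL_r$ with $r\ge2$, and give $\KK=\prod_xG(\OO_x)$ volume one. Fix a finite, possibly empty, set $S$ of places. For an effective divisor $N$ of degree $n$ disjoint from $S$, put $|N|=q^n$, and let $\Fam(N)$ be the set of cuspidal representations of $G(\AAA)$ whose conductor away from $S$ is exactly $N$. As in \cite{Bin16}, we normalize by
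$$v(N)=\vol(G(F)\backslash G(\AAA))\cdot e_N^{\new}(1),$$
where $e^{\new}_N$ is Binder's test function, recalled in Section \ref{sec:5}.

Let $V=(V_x)$ be a collection of irreducible representations of $\SL_r(\CC)$, almost all trivial, indexed by the places outside $S$ and $N$. If $V_x$ has highest weight $(\lambda_{x,1}\ge\dots\ge\lambda_{x,r})$, the \emph{length} of $V$ is
$$m=\sum_x(\lambda_{x,1}-\lambda_{x,r})\deg x,$$
and its \emph{norm} is $Q=q^m$. Let $h_V$ be the spherical Hecke function with eigenvalues $\widehat h_V(\pi)=\prod_x\tr V_x(s_x(\pi))$, where $s_x(\pi)$ is the Satake parameter. The Plancherel integral of $\widehat h_V$ is $h_V(1)$.

\begin{thm}\label{main}
Put $\delta=1/(8r^5)$. There is a constant $C$, depending only on $r$, with the following property. Suppose that $q\ge2^{r+1}$, and that $q$ is odd if $r=2$. Fix $f_S\in C_c^\infty(G(F_S))$. Then for every $N$ of degree $n$ and every $V$ of length $m$,
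$$\frac1{v(N)}\sum_{\pi\in\Fam(N)}\tr\pi_S(f_S)\,\widehat h_V(\pi)=f_S(1)\,h_V(1)+O\big(C^{m+n}q^{-\delta n}\big).$$
The implied constant depends only on $r$, $F$, $S$ and $f_S$.
\end{thm}

The point is that $C$ does not depend on $q$. The conductor is arbitrary, so wild ramification is allowed.

\begin{cor}\label{long}
Let $A>0$, and suppose in addition that $q^{\delta/2}\ge C^{A+1}$. Then the error in Theorem \ref{main} is $O(|N|^{-\delta/2})$, uniformly over all $V$ of norm at most $|N|^A$.
\end{cor}

We give two applications. The first concerns the multiplicity of a single tempered representation, where the classical bounds save a power of the logarithm of the level (see \cite{MS09} for modular forms). Operators of norm at most a fixed power of $|N|$ lead to the following estimate without the factor $\log q$. We therefore gain an arbitrarily large factor when $q$ is large.

\begin{cor}\label{mult}
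Let $S=\emptyset$, and let $q$ be large in terms of $r$, and odd if $r=2$. For every place $x$ and every Satake parameter $s_0$, as $N$ runs over the divisors prime to $x$,
$$\limsup_{n\to\infty}\ n^{r-1}\,\frac{\#\{\pi\in\Fam(N):s_x(\pi)=s_0\}}{\#\Fam(N)}\ \le\ C'\Big(\frac{\deg x}{\log q}\Big)^{r-1},$$
where $C'$ depends only on $r$.
\end{cor}

The second improves the Weil bound for Drinfeld modular curves by a power of the genus, over fields whose size is any given power of the level.

\begin{cor}\label{curves}
Let $A>0$, and let $q$ be odd and large in terms of $A$. Let $X_0(N)$ be the Drinfeld modular curve of level $N\subset\FF_q[T]$, of genus $g_N$. If $x\nmid N$ is a prime of norm $q_x$ and $q_x^k\le|N|^A$, then
$$\#X_0(N)(\FF_{q_x^k})=q_x^k+1+\frac{1+(-1)^k}{2}(q_x-1)g_N+O_q\big(g_N^{1-1/512}q_x^{k/2}\big).$$
\end{cor}

Here is the plan of the proof. We first fix $N$ and the Hecke operator, and let the constant field grow. Lafforgue's theorem bounds the Hecke kernel in $L^2$. This becomes a pointwise bound once we control the fibres of the singular support, which consist of Higgs fields that remain regular after a Hecke modification. The main step, Proposition \ref{geom}, shows that these fibres have codimension $\gg n$, \emph{however long the modification is}. The identity term would spoil this, and we remove it with an auxiliary level structure. Finally, an exponential bound for the degree of a zeta function brings the estimate back to $\FF_q$.

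Two of these ideas come from the work of Sawin. He bounds automorphic functions through characteristic cycles in \cite{Saw21a}. In \cite{Saw21b} he obtains results for large fixed $q$ by combining bounds on weights with exponential bounds on Betti numbers.

We should also say what is not proved. The method gives nothing over number fields, and the value of $\delta$ is surely far from optimal. For fixed $q$, Corollary \ref{mult} is still a logarithmic saving and not a power saving.

Section \ref{sec:2} collects the results that we quote. Section \ref{sec:3} contains the geometry of Higgs fields. In Section \ref{sec:4} we bound the non-identity terms of the trace formula, and in Section \ref{sec:5} we deduce the theorem and its corollaries.

\section{Hecke algebras, trace functions, and other prerequisites}\label{sec:2}

From now on $q$ is as in Theorem \ref{main}. The letter $C$ denotes a constant that depends only on $r$ and may change from line to line. Constants implied by $O$ and $\ll$ depend only on $r,F,S,f_S$. When we work over $\FF_{q^s}$ with $s\to\infty$, we write $\ll_*$ for a bound whose constant may depend on all the fixed data, but not on $s$.

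\begin{defn}
For a place $x$ and $1\le j<r$, let $\tau_{x,j}$ be the spherical function whose Satake transform is the $j$th elementary symmetric function. It is $q_x^{-j(r-j)/2}$ times the characteristic function of a minuscule double coset, where $q_x=q^{\deg x}$. A \emph{monomial} is a product $\prod_i\tau_{x_i,j_i}$, and its \emph{length} is $\sum_i\deg x_i$. The monomials form a basis of the spherical Hecke algebra. For a general element $h$, the length is the largest length of a monomial occurring in $h$, and $\|h\|$ is the sum of the absolute values of the coefficients.
\end{defn}

The norm $\|\cdot\|$ is submultiplicative. If $V$ has length $m$, the dual Jacobi--Trudi formula shows that $h_V$ has length at most $m$ and that $\|h_V\|\le(r+1)^m$.

The next statement combines the spectral decomposition \cite{MW95}, the classification of the residual spectrum \cite{MW89}, and the Langlands correspondence with the Ramanujan conjecture \cite{Laf02}.

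\begin{thm}\label{spectrum}
Let $K\subset\KK$ be an open subgroup. Every character of the unramified Hecke algebra in the spectrum of $L^2(G(F)\backslash G(\AAA)/K)$ is given by the Frobenius classes of a rank $r$ local system
$$\sigma=\bigoplus_i\big(\sigma_i(\tfrac{a_i-1}2)\oplus\sigma_i(\tfrac{a_i-3}2)\oplus\dots\oplus\sigma_i(\tfrac{1-a_i}2)\big),$$
with each $\sigma_i$ irreducible and pure of weight zero. Cusp forms give irreducible $\sigma$, and the rest of the spectrum gives reducible $\sigma$. If all $a_i=1$, then $\sigma$ is called \emph{tempered}, and its Artin conductor is the conductor of the corresponding automorphic representation.
\end{thm}

For a place $w$, let $R_w$ be the spherical function at $w$ with Satake transform $\prod_{i\ne j}(1-q_w^{-1}s_i/s_j)$. It has length at most $C\deg w$, and $\|1-R_w\|\le C/q_w$. Its eigenvalue is zero if $\sigma$ is not tempered, and lies between $2^{-r^2}$ and $2^{r^2}$ if $\sigma$ is tempered. Hence, at any level prime to the places involved,
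\begin{equation}\label{L2}
\text{$hR_w$ has norm at most $C^{m+1}$ on $L^2$ if $h$ is a monomial of length $m$.}
\end{equation}

We next recall the properties of the singular support, a closed conical subset $\SSupp(P)\subset T^*Y$ attached to a constructible complex $P$ on a smooth variety $Y$.

\begin{thm}[Beilinson, Saito]\label{SS}
\leavevmode
\begin{enumerate}[(1)]
\item $\SSupp(P)$ is the union of the singular supports of the simple constituents of the perverse cohomology sheaves of $P$.
\item $\SSupp$ is compatible with smooth pullback. If $p$ is proper, every covector in $\SSupp(p_*P)$ pulls back, at some point of the fibre, to a covector in $\SSupp(P)$.
\item Let $i$ be the inclusion of a smooth subvariety of codimension $k$ whose conormal bundle meets $\SSupp(P)$ only in the zero section. Then $i^!P\cong i^*P[-2k](-k)$.
\end{enumerate}
\end{thm}

See \cite[Theorem 1.4, Lemma 2.2]{Bei16} and \cite[Proposition 8.13]{Sai17}, and \cite{UYZ20} for adic coefficients. By (2), the notion extends to smooth stacks.

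\begin{lem}\label{stalk}
Let $Y/\FF_q$ be a smooth variety of dimension $d$, and let $y\in Y(\FF_q)$. Fix finitely many mixed complexes on $Y$ whose singular supports have fibres of dimension at most $c$ at $y$. Let $\phi_s$ be any linear combination of their trace functions on $Y(\FF_{q^s})$. Then there is an $e\ge1$ such that, for large $s\equiv1\bmod e$,
$$|\phi_s(y)|\ll_*q^{-s(d-c)/2}\Big(\sum_{y'\in Y(\FF_{q^s})}|\phi_s(y')|^2\Big)^{1/2}.$$
\end{lem}

\begin{proof}
Choose $e$ so that $\Frob^e$ fixes every geometric simple constituent of the complexes. For $s\equiv1\bmod e$, only the constituents $P$ fixed by $\Frob$ contribute to the traces. Give each such $P$ a Weil structure that is pure of weight zero. Then $\phi_s=\sum_Pc_P(s)t_{P,s}$, where $t_{P,s}$ is the trace function of $P$. These trace functions are orthonormal up to $o(1)$ \cite[Theorem 1.7.2]{Kat05}, so $c_P(s)\ll_*\|\phi_s\|_2$. It therefore suffices to show that $P_y$ lies in degrees at most $c-d$.

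We may assume that $c\le d$ is an integer. Put $k=d-c$. A general $k$-dimensional subspace of $T_y^*Y$ meets the cone $\SSupp(P)_y$ only at $0$. Choose a smooth subvariety through $y$ with this conormal space. Theorem \ref{SS}(3) applies near $y$. The functors $i^*$ and $i^!$ have perverse amplitude $[-k,0]$ and $[0,k]$, so $i^*P[-k]\cong i^!P[k](k)$ is perverse. Its stalks lie in degrees at most $0$, as required.
\end{proof}

The following two statements take us from $\FF_{q^s}$ back to $\FF_q$.

\begin{thm}[Bombieri \cite{Bom78}]\label{Bombieri}
If $W\subset\mathbf A^a$ is defined over $\FF_q$ by $b$ equations of degree at most $D$, then $\#W(\FF_{q^s})=\sum_i\pm\alpha_i^s$, with at most $(4D+9)^{a+b}$ terms.
\end{thm}

\begin{lem}\label{descent}
Let $u_s=\sum_ic_i\alpha_i^s$ be a finite sum. If $u_s\ll_*B^s$ for large $s\equiv1\bmod e$, then $|u_1|\le B\sum_i|c_i|$.
\end{lem}

\begin{proof}
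The series $\sum_ju_{1+ej}T^j$ has no pole in $|T|<B^{-e}$. So for each $\beta$ with $|\beta|>B^e$, the sum of $c_i\alpha_i$ over the $i$ with $\alpha_i^e=\beta$ is zero.
\end{proof}

Finally, we recall reduction theory \cite{Har69}. A vector bundle $\EE$ of rank $r$ on $X$ contains a direct sum of line bundles $L_1,\dots,L_r$ with colength $O(1)$. The largest and smallest of the $\deg L_i$ are then within $O(1)$ of the extreme Harder--Narasimhan slopes of $\EE$. Write $\Delta(\EE)$ for the difference of these extreme slopes, and call the differences of consecutive slopes the \emph{gaps} of $\EE$. We regard $G$-bundles as vector bundles up to twist, and put $\ad\EE=\End(\EE)/\OO$. Comparing $\EE$ with $\bigoplus L_i$ gives the following.

\begin{lem}\label{reduction}
\leavevmode
\begin{enumerate}[(1)]
\item The locus in $\Bun_G$ where $\dim\Aut\EE=a$ has dimension at most $O(1)-a$.
\item A nonzero section of $\ad\EE\otimes L$ has at most $\Delta(\EE)+\deg L+O(1)$ zeros, counted with multiplicity.
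\item $\dim\Aut\EE\ge\Delta(\EE)-O(1)$. If $\deg L\ge0$, then $h^0(\End\EE\otimes L)\le r^2(\Delta(\EE)+\deg L)+O(1)$.
\item There are $O((b+1)^{r-1})$ classes of $G$-bundles over $\FF_q$ with $\Delta(\EE)\le b$.
\end{enumerate}
\end{lem}

\section{Higgs fields and modifications of bundles}\label{sec:3}

In this section we work over $\overline\FF_q$. Let $N$ and $Z$ be disjoint effective divisors, and put
$$\nu=\deg N+\deg Z,\qquad \ell=\lfloor\nu/(4r^3)\rfloor.$$
Let $\BB=\BB_{N,Z}$ be the stack of triples $E=(\EE,y,\iota)$, where $\EE$ is a $G$-bundle, $y$ is a line subbundle of $\EE|_N$, and $\iota$ is a trivialization of the $G$-bundle $\EE|_Z$. It is smooth of dimension
$$d=(r^2-1)(g-1+\deg Z)+(r-1)\deg N.$$
Let $\ad E\subset\ad\EE$ be the sheaf of sections that preserve $y$ and vanish on $Z$. The Lie algebra of $\Aut E$ is $H^0(\ad E)$. The cotangent space at $E$ is
$$T_E^*=H^0\big((\ad E)^\vee\otimes\omega_X\big),\qquad \dim T_E^*=d+h^0(\ad E).$$
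Its elements are traceless Higgs fields that are regular outside $N+Z$.

Call $E$ \emph{free} if $H^0(\ad E\otimes L)=0$ for every line bundle $L$ of degree at most $\ell$. This is an open condition. By Serre duality, if $E$ is free and $D$ is an effective divisor of degree at most $\ell$ disjoint from $N+Z$, then
\begin{equation}\label{jets}
T_E^*\longrightarrow(\mathfrak{sl}(\EE)\otimes\omega_X)|_D\quad\text{is surjective.}
\end{equation}

A generic isomorphism $\gamma$ between two $G$-bundles is represented by a nowhere vanishing map $\EE\to\EE'\otimes L$. Let $a_x(\gamma)$ be the exponent of its largest elementary divisor at $x$, and put $|\gamma|=\sum_xa_x(\gamma)$. If $\EE'=\EE$ and $\gamma\ne1$, then $\gamma$ gives a nonzero section of $\ad\EE\otimes L$, and taking determinants shows that $0\le\deg L\le|\gamma|$. In particular, a free point has trivial automorphism group scheme.

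Fix a nonempty finite set $M$ of points outside $N+Z$, and an integer $t\ge0$. By a \emph{modification} $\gamma:E\dashrightarrow E'$ we mean an isomorphism over $X\setminus M$ that respects the level structures and has $|\gamma|\le t$. The modifications of a given $E$ form a projective variety $\Gr(E)$. A field $\varphi\in T_E^*$ \emph{survives} $\gamma$ if $\gamma\varphi\gamma^{-1}$ is regular along $M$. Define
$$\Sigma(E,E')=\big\{\varphi\in T_E^*:\varphi\text{ survives some }E\dashrightarrow E''\text{ with }E''\in\overline{\{E'\}}\big\}.$$
The goal of this section is the following proposition. Its bounds do not depend on $M$ or $t$.

\begin{prop}\label{geom}
There is a locally constructible set of free points of $\BB$, which we call \emph{good}, with the following properties.
\begin{enumerate}[(1)]
\item Goodness does not depend on $\iota$. The points that are not good form a set of dimension at most $d-\nu/(8r)+O(1)$.
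\item Suppose that $E$ is good, that $E'$ is free, and that every modification $\gamma:E\dashrightarrow E'$ has $|\gamma|\ge\ell/2$. Then $\dim\Sigma(E,E')\le d-\ell/r^2+1$.
\end{enumerate}
\end{prop}

We need two lemmas.

\begin{lem}\label{jetlemma}
Let $\mathfrak o=\overline\FF_q[[\varpi]]$. Let $f\in\mathfrak o[x_1,\dots,x_a]$ have degree at most $D$ and be nonzero modulo $\varpi$. Then the solutions of $f\equiv0$ in $(\mathfrak o/\varpi^e)^a$ have codimension at least $e/D$.
\end{lem}

\begin{proof}
After a linear change of variables, the top-degree part of $f\bmod\varpi$ contains a pure power of $x_1$. Fix the other variables. We obtain a polynomial in $x_1$ that is nonzero modulo $\varpi$. If its value has valuation at least $e$, then $v(x_1-\alpha)\ge e/D$ for one of its roots $\alpha$. So there are finitely many possibilities for $x_1$ modulo $\varpi^{\lceil e/D\rceil}$.
\end{proof}

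\begin{lem}\label{inertia}
For $j\ge0$, the triples $(E,L,u)$ with $\deg L=j$ and $0\ne u\in H^0(\ad E\otimes L)$ form a stack of dimension at most $d-\nu/(2r)+r^2j+O(1)$.
\end{lem}

\begin{proof}
Fix $\EE$ and $L$. Let $Y$ be the variety of level structures on $\EE$, so that $\dim Y=d+O(1)$. The space $H=H^0(\ad\EE\otimes L)$ has dimension at most $\dim\Aut\EE+(r^2-1)j+O(1)$. By Lemma \ref{reduction}(1), it suffices to show that the condition $u\in H^0(\ad E\otimes L)$ has codimension at least $\nu/(2r)-j-O(1)$ in $(H\setminus0)\times Y$.

Let $D(u)$ be the largest subdivisor of $N+Z$ on which $u$ vanishes. The condition forces $D(u)\ge Z$. At a point of $N$, the requirement that $u$ preserve $y$ is quadratic in affine coordinates on $\PP^{r-1}$, and a nonscalar matrix does not preserve every line. By Lemma \ref{jetlemma}, for fixed $u$ the condition therefore has codimension at least
\begin{equation}\label{fixedu}
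(\nu-\deg D(u))/2
\end{equation}
in $Y$.

Put $b=\lfloor\nu/(2r)\rfloor$. We may assume that $b>2g$. If all gaps of $\EE$ are at most $b$, then $\deg D(u)\le\nu/2+j+O(1)$ by Lemma \ref{reduction}(2), and \eqref{fixedu} is enough.

Otherwise there is a gap larger than $b$, at a step $\EE_1$ of the Harder--Narasimhan filtration. Consider the subbundle $\NN=\Hom(\EE/\EE_1,\EE_1)$ of $\ad\EE$. If $\deg D=b-2g$, then $H^1(\NN\otimes L(-D))=0$ by Serre duality and comparison of slopes. So the elements of $H$ vanishing on $D$ have codimension at least $b-2g$. There are finitely many such $D\le N+Z$. All other $u$ have $\deg D(u)<b$, and \eqref{fixedu} applies to them.
\end{proof}

Taking $j=\ell$, we see that the points that are not free have dimension at most $d-\nu/(4r)+O(1)$. Taking $j=0$, and using $\dim T_E^*=d+h^0(\ad E)$ for the second estimate, we obtain
\begin{align}
\dim\{(E,\gamma):1\ne\gamma\in\Aut E\}&\le d-\nu/(2r)+O(1),\label{auts}\\
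\dim\{(E,\varphi):h^0(\ad E)>0,\ \varphi\in T_E^*\}&\le2d-\nu/(2r)+O(1).\label{badhiggs}
\end{align}

\begin{proof}[Proof of Proposition \ref{geom}]
\emph{Step 1: degenerate fields.} Let $\Sigma_1(E)$ be the cone of $\varphi\in T_E^*$ with
$$\sum_{x\in M}v_x(\disc\varphi)\ge\ell.$$
The discriminant of such a field vanishes on one of the finitely many effective divisors of degree $\ell$ supported on $M$. The discriminant is a polynomial of degree less than $r^2$ on $\mathfrak{sl}_r$, and it is nonzero because we have excluded characteristic $2$ when $r=2$. So \eqref{jets} and Lemma \ref{jetlemma} give $\dim\Sigma_1(E)\le d-\ell/r^2$ for free $E$.

If $\varphi\notin\Sigma_1(E)$, we claim that the modifications that $\varphi$ survives form a variety of dimension at most $r^2\ell$. Work at $x\in M$, with $v=v_x(\disc\varphi)$. Let $\widetilde R$ be the normalization of $\mathfrak o[\varphi]$, so that $\varpi^v\widetilde R\subset\mathfrak o[\varphi]$. A $\varphi$-stable lattice $\Lambda$ lies between $\varpi^v\widetilde R\Lambda$ and $\widetilde R\Lambda$. There are finitely many $\widetilde R$-lattices in a bounded region. For each of them, the intermediate lattices form a variety of dimension at most $r^2v$. Summing over $x$ proves the claim.

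\emph{Step 2: good points.} Let $\Sigma_2(E)$ be the cone of $\varphi\notin\Sigma_1(E)$ that survive some modification $E\dashrightarrow E''$ with $h^0(\ad E'')>0$. Choose $(E'',\varphi)$ first, and then $E$. By \eqref{badhiggs} and the claim, applied at $E''$,
$$\dim\{(E,\varphi):\varphi\in\Sigma_2(E)\}\le2d-\frac\nu{2r}+r^2\ell+O(1)\le2d-\frac\nu{4r}+O(1).$$
Call $E$ \emph{good} if it is free and $\dim\Sigma_2(E)\le d-\nu/(8r)$. Part (1) follows by comparing dimensions of fibres.

\emph{Step 3: rigidity.} Let $E$ and $E'$ be as in (2). Let $B\subset\PP(T_E^*)$ be the closure of the image of $\Sigma_1(E)\cup\Sigma_2(E)$. Then $\dim B\le d-1-\ell/r^2$. Let
$$W\subset\PP(T_E^*)\times\Gr(E)$$
be the reduced closed subvariety of pairs $([\varphi],\gamma)$ such that $\varphi$ survives $\gamma$ and the target of $\gamma$ lies in $\overline{\{E'\}}$. If (2) fails, some irreducible component $W_1$ of $W$ has image $P_1\subset\PP(T_E^*)$ of dimension greater than $d-\ell/r^2$. In particular, $B\cap P_1$ has codimension at least two in $P_1$.

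Every point of $\overline{\{E'\}}$ other than $E'$ has an automorphism group of positive dimension. So on the part $W_1^\circ$ of $W_1$ lying over $P_1\setminus B$, the target is always $E'$. Since $E'$ has trivial automorphism group scheme, we obtain an algebraic family of modifications $\gamma:E\dashrightarrow E'$ parametrized by $W_1^\circ$. Such a $\gamma$ is determined by the map $\End\EE\to\End\EE'$ given by conjugation. This map has bounded poles along $M$, so it lies in a fixed finite-dimensional vector space. Its coordinates are regular functions on $W_1^\circ$.

Every regular function on $W_1^\circ$ is constant. Indeed, $W_1^\circ$ is proper over $P_1\setminus B$, so the function is integral over the structure sheaf of $P_1\setminus B$. The coefficients of its minimal polynomial are then regular on the normalization of the projective variety $P_1$ outside codimension two, and hence constant.

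Thus a single $\gamma:E\dashrightarrow E'$ is survived by every field in $P_1$. Put $\gamma$ in Smith normal form at each $x\in M$. Survival forces one off-diagonal entry of $\varphi$ to vanish to order $a_x(\gamma)$ at $x$. By \eqref{jets}, this imposes at least $\min(\ell,|\gamma|)\ge\ell/2$ independent linear conditions. Hence $\dim P_1\le d-1-\ell/2$, a contradiction.
\end{proof}

\section{Cancellation among the non-identity terms}\label{sec:4}

We return to $\FF_q$. Let $K_0(N)\subset\KK$ be the stabilizer of the row vector $[0:\dots:0:1]\in\PP^{r-1}(\OO_N)$, and let $K(Z)$ be the principal congruence subgroup of level $Z$. Write $e_K=\one_K/\vol(K)$. Fix a divisor $Z_0$ with support $S$ such that $f_S$ is bi-invariant under $K(Z_0)$. The $\KK$-orbits in $G(F)\backslash G(\AAA)$ correspond to the $G$-bundles $\EE$ over $\FF_q$, and we denote them by $\Omega_\EE$. In this section we prove the following.

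\begin{prop}\label{fibre}
Let $h$ be a monomial of length $m$ and let $w$ be a place, both away from $S$ and $N$. Let $f$ be the function on $G(\AAA)$ with components $f_S$ at $S$, $e_{K_0(N)}$ at $N$, and $hR_w$ elsewhere. If the gaps of $\EE$ are at most $n+\deg Z_0+2g$, then
$$\int_{\Omega_\EE}\ \sum_{1\ne\gamma\in G(F)}f(\xi^{-1}\gamma\xi)\,d\xi\ll C^{m+n+\deg w}q^{(r-1-\delta)n}.$$
\end{prop}

We only consider degrees $s$ that are prime to the degrees of all the places involved. These places stay inert over $\FF_{q^s}$, so $h$ and $R_w$ have evident counterparts there, with $q$ replaced by $q^s$. For $Z$ disjoint from the places of $h$ and from $w$, the groupoid $\BB_{N,Z}(\FF_{q^s})$ is the ad\`elic double quotient of level $K=K_0(N)\cap K(Z)$. On it, $hR_w$ has the kernel
$$k_{Z,s}(\xi,\xi')=\sum_{\gamma\in G(F\otimes\FF_{q^s})}(hR_w\otimes\one_K)(\xi^{-1}\gamma\xi').$$
We apply Section \ref{sec:3} with $M$ the set of geometric points above $w$ and the places of $h$, and with $t$ the length of $hR_w$.

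\begin{lem}\label{pointwise}
Let $E,E'$ be $\FF_{q^s}$-points of a fixed quasi-compact open substack of $\BB_{N,Z}$ that satisfy the hypotheses of Proposition \ref{geom}(2). Then, uniformly in $E$ and $E'$,
$$k_{Z,s}(E,E')\ll_*q^{-s(\delta\nu-1)}.$$
\end{lem}

\begin{proof}
First fix $s$, $E$ and $E'$. Let $P$ be the constant sheaf on the locally closed point $E'$, extended by zero. A monomial acts on trace functions, up to a power of $q$, through a composite of functors $p_{1*}p_2^*$. Here $p_1$ and $p_2$ are the projections from the stack of minuscule modifications at a point of $M$, and both are Grassmannian bundles. A covector on that stack is a Higgs field with a pole of a prescribed kind at the point, and $p_1^*$, $p_2^*$ are the inclusions of the fields regular on either bundle. So two covectors have the same pullback exactly when the modification carries one to the other. By Theorem \ref{SS}(2), if we apply any monomial of $hR_w$ to $P$, the singular support of the result has its fibre at $E$ inside $\Sigma(E,E')$.

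For admissible $u$, the function $k_{Z,su}(\cdot,E')$ is a linear combination of the trace functions of these complexes. Its $L^2$-norm is bounded independently of $u$, by \eqref{L2}. The free locus is a smooth algebraic space, so $E$ has an \'etale neighbourhood that is a variety with a rational point above $E$. Apply Lemma \ref{stalk} there, with $c=d-\ell/r^2+1$. Since $(\ell/r^2-1)/2\ge\delta\nu-1$, we find that
$$k_{Z,su}(E,E')\ll_*q^{-su(\delta\nu-1)}$$
for large $u\equiv1\bmod e$. At this stage $e$ and the constant may depend on $s$, $E$ and $E'$.

On the other hand, each monomial contributes to $k_{Z,su}(E,E')$ a power of $q^{su}$ times the number of points in a fibre of a fixed representable morphism of finite type to $\BB\times\BB$. The Betti numbers of these fibres are bounded over a quasi-compact set. Hence $k_{Z,su}(E,E')=\sum_ic_i\alpha_i^u$, with $\sum|c_i|$ bounded independently of $s$, $E$ and $E'$. Lemma \ref{descent} gives the uniform bound at $u=1$.
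\end{proof}

\begin{proof}[Proof of Proposition \ref{fibre}]
Write $\Omega_\EE=G(F)\xi_0\KK$, and let $Y$ be the variety over $\FF_q$ with $Y(\FF_q)=\PP^{r-1}(\OO_N)$. It has dimension $(r-1)n$. For a point $y$ of $Y$, let $\xi_y$ be a translate of $\xi_0$ at the places of $N$ with level structure $y$. Integrating over $\KK$ at the places of $S$ replaces $f_S$ by its average under conjugation. This average is a fixed finite combination of functions $\one_{K(Z_0)b^{-1}}$ with $b\in G(F_S)$. Fix one $b$, and put
$$U_s=\sum_{y\in Y(\FF_{q^s})}\ \sum_{\gamma\ne1}\big(\one_{K(Z_0)b^{-1}}\otimes\one_{K_0(N)}\otimes hR_w\big)(\xi_y^{-1}\gamma\xi_y).$$
We must bound $U_1/\#\Aut\EE(\FF_q)$. Put $a=\dim\Aut\EE$. The units make up a proportion $\gg1$ of the algebra $H^0(\End\EE)$, so $\#\Aut\EE(\FF_q)\gg q^a$.

Choose a place $z$ outside $S$, $N$ and $M$ with $q_z\ll(m+n+1)^2$. We will show that
\begin{equation}\label{larges}
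U_s\ll_*q^{s(a+(r-1-\delta)n+O(\deg z))}.
\end{equation}

\emph{Step 1: removing the identity.} The elements $\gamma$ that contribute to $U_s$ have $|\gamma|$ bounded independently of $s$ and $y$. By Lemma \ref{reduction}(2), there is a $J$ such that none of them is congruent to $1$ modulo $Jz$. Sort them by the first power of $z$ modulo which they differ from $1$. With $Z_j=Z_0+jz$, the inner sum in $U_s$ becomes
\begin{equation}\label{telescope}
\sum_{j=1}^J\ \sum_{1\ne\kappa\in K((j-1)z)/K(jz)}k_{Z_j,s}(\xi_y,\xi_yb\kappa).
\end{equation}
For each $j$ there are at most $q^{sr^2\deg z}$ values of $\kappa$.

Call $y$ \emph{typical} if, for each $1\le j\le J$, the point $E=\xi_y$ of $\BB_{N,Z_j}$ is good and the points $E'=\xi_yb\kappa$ are free. Let $y$ be typical, and let $\gamma:E\dashrightarrow E'$ be a modification. Regard it as a generic automorphism of $\EE$. It has size at most $|\gamma|+O(1)$, preserves $y$, and is trivial modulo $(j-1)z$. It is not the identity, because $\kappa\ne1$. It therefore gives a nonzero section of $\ad E\otimes L$ for some $L$ of degree at most $|\gamma|+\deg z+O(1)$. Since $E$ is free, $|\gamma|\ge\ell-\deg z-O(1)$.

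Consequently, unless $n=O(\deg z)$, Lemma \ref{pointwise} applies to every term of \eqref{telescope}. As $\nu\ge n$, the total contribution of the typical $y$ satisfies \eqref{larges}.

\emph{Step 2: the remaining $y$.} Now let $E_y$ and $E_y'$ be the points $\xi_y$ and $\xi_yb$ of $\BB_{N,Z_0}$. The inner sum in $U_s$ differs from $k_{Z_0,s}(E_y,E_y')$ by the identity term, which is bounded. By \eqref{L2}, the inner sum is therefore
$$\ll_*\#\Aut E_y(\FF_{q^s})+\#\Aut E_y'(\FF_{q^s}).$$
The bundle underlying $E'_y$ does not depend on $y$, and its automorphism group has dimension $a+O(1)$. By Proposition \ref{geom}(1), the atypical $y$ form a set of dimension at most
$$a+(r-1)n-n/(8r)+O(1).$$
By \eqref{auts}, the same bound holds for the set of pairs consisting of a point $y$ and a nontrivial automorphism of $E_y$ or $E_y'$. So the contribution of the atypical $y$ also satisfies \eqref{larges}. If $n=O(\deg z)$, we treat all $y$ in this way, and obtain \eqref{larges} again.

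\emph{Step 3: return to $\FF_q$.} Put $m'=m+n+\deg w$. We claim that, for $s\equiv1$ modulo a suitable integer,
\begin{equation}\label{complexity}
(q^s-1)U_s=\sum_ic_i\alpha_i^s\qquad\text{with}\qquad\sum_i|c_i|\ll C^{m'}.
\end{equation}
Expand $hR_w$ in characteristic functions of double cosets. Multiplication by a minuscule operator is given by the Pieri rule for Hall polynomials \cite[II.4, V.2]{Mac95}. This rule has at most $2^r$ terms, each a power of $q_x$ times a product of Gaussian binomial coefficients of bounded size. So the coefficients in the expansion are Laurent polynomials in $q^{s/2}$, and the sum of the absolute values of all their coefficients is at most $C^{m'}$.

Fix a double coset, and count the pairs $(y,\gamma)$, allowing $\gamma=1$. The element $\gamma$ is represented, uniquely up to $\FF_{q^s}^\times$, by a section of $\End\EE\otimes L$ with prescribed elementary divisors at every place. Here $L$ is one of at most $r^{2g}$ $r$th roots of a fixed line bundle of degree at most $Cm'+O(1)$. Restricting $s$ to a progression, we may assume that every root defined over $\FF_{q^s}$ is defined over $\FF_q$. By Lemma \ref{reduction}(3), the section has at most $Cm'+O(1)$ coordinates. The variety $Y$ is a disjoint union of at most $r^n$ affine spaces. On each of them the conditions on $(y,\gamma)$ are as follows.
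\begin{itemize}
\item $\det\gamma$ is $c$ times a fixed section, where $cc'=1$ for two new variables $c,c'$.
\item At each place of the double coset, the minors of each size vanish to a prescribed order, and not all of them vanish to higher order. Inclusion--exclusion removes the negative conditions at the cost of a factor $C^{m'}$.
\item $\gamma y\wedge y=0$ modulo $N$.
\item A jet of bounded order of $\gamma$ along $S$ satisfies a constructible condition of bounded complexity. With $O(1)$ new variables, this is a signed combination of $O(1)$ systems of $O(1)$ quadratic equations.
\end{itemize}
Each resulting system has at most $Cm'+O(1)$ variables and equations, of degree at most $r+1$. Theorem \ref{Bombieri} applies to it. The terms with $\gamma=1$ give a multiple of $\#Y(\FF_{q^s})$, which we subtract. This proves \eqref{complexity}.

By \eqref{larges}, \eqref{complexity} and Lemma \ref{descent},
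$$U_1\ll C^{m'}q^{a+(r-1-\delta)n}q_z^{O(1)}.$$
The last factor is polynomial in $m+n$, so it can be absorbed by enlarging $C$.
\end{proof}

\section{Proof of the limit multiplicity theorem}\label{sec:5}

We first count representations with the multiplicity of their $K_0(N)$-fixed vectors. Put $v_0(N)=\vol(G(F)\backslash G(\AAA))\,[\KK:K_0(N)]$, so that $v_0(N)\ll2^nq^{(r-1)n}$.

\begin{prop}\label{level}
Let $h$ be a spherical Hecke function of length at most $m$, away from $S$ and $N$. Then
\begin{multline*}
\sum_{\pi\ \mathrm{cuspidal}}\tr\pi_S(f_S)\,\dim(\pi^S)^{K_0(N)}\,\widehat h(\pi)\\
=v_0(N)f_S(1)h(1)+O\big(\|h\|C^{m+n}q^{(r-1-\delta)n}\big).
\end{multline*}
\end{prop}

\begin{proof}
We may assume that $h$ is a monomial. Since cusp forms are tempered, we may also assume that $n$ is large. Choose a place $w$ outside $S$ and $N$ with $\deg w\le n$, and write $R=R_w$ and $K=K_0(N)\cap K(Z_0)$.

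Let $\Omega$ be the union of the $\Omega_\EE$ for which all gaps of $\EE$ are at most $n+\deg Z_0+2g$. Every cusp form of level $K$ is supported on $\Omega$. Indeed, at a larger gap the bundle $\NN$ from the proof of Lemma \ref{inertia} has $H^1(\NN(-N-Z_0))=0$, so the value of the form equals a constant term. By Lemma \ref{reduction}, $\Omega$ consists of $O(n^{r-1})$ orbits, and its complement has volume $O(n^{r-1}q^{-n})$.

Let $I(f_S,h)$ be the trace of the finite rank operator $\one_\Omega\,f_ShR\,\one_\Omega$ on $L^2(G(F)\backslash G(\AAA)/K)$. It is the integral of the kernel over $\Omega$. Proposition \ref{fibre} gives
\begin{equation}\label{truncated}
I(f_S,h)=v_0(N)f_S(1)(hR)(1)+O\big(C^{m+n}q^{(r-1-\delta)n}\big).
\end{equation}
This extends to general $h$ by linearity, with a factor $\|h\|$ in the error.

\emph{The continuous spectrum.} Let $\Pi$ be the spectral projection onto the tempered reducible parameters in Theorem \ref{spectrum}, and put $\mu=\tr(\one_\Omega\Pi\one_\Omega)$. The operator $R$ kills the non-tempered spectrum, and $\Pi$ commutes with $f_S$. So $I(f_S,h)$ differs from the trace of $f_ShR$ on cusp forms by $O(C^m\mu)$. We bound $\mu$ by amplification.

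Let $X^\circ$ be the complement of $S$ and $N$. For $e\ge1$, let $b_e$ be the Hecke function with eigenvalues
$$\widehat b_e(\sigma)=q^{-e}\sum_{x\in X^\circ(\FF_{q^e})}\tr\Ad\sigma(\Frob_x),$$
where $\Ad$ has dimension $r^2-1$. It has length at most $Ce$ and norm $O(C^e)$.

Suppose that $\sigma$ is tempered and reducible. Then $\Ad\sigma$ has a nonzero space of geometric coinvariants, on which Frobenius has eigenvalues $\beta_1,\dots,\beta_k$ of absolute value one, with $1\le k<r^2$. The conductor of $\sigma$ has degree at most $n+O(1)$, so $\dim H^1_c(X^\circ_{\overline\FF_q},\Ad\sigma)\ll n$. By Deligne's theorem \cite{Del80},
$$\widehat b_e(\sigma)=\beta_1^e+\dots+\beta_k^e+O(nq^{-e/2}).$$
The product of the $\beta_i^n$ has absolute value one, so Newton's identities show that their first $k$ power sums cannot all be small. Hence $B=\sum_{j=1}^{r^2}b_{jn}^2$ has eigenvalue $\gg1$ at every such $\sigma$. It has nonnegative eigenvalue at every tempered parameter. Therefore $\mu\ll I(e_{K(Z_0)},B)$.

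Under Plancherel measure, the functions $\tr\Ad(s_x)$ at distinct places are independent and bounded, with mean $O(1/q_x)$. The points of $X^\circ(\FF_{q^e})$ defined over smaller fields contribute $O(q^{-e/2})$ to $\widehat b_e$. It follows that $(BR)(1)\ll nq^{-n}$. Now \eqref{truncated} gives
$$\mu\ll C^nq^{(r-1-\delta)n}.$$
This proves the proposition for $hR$ in place of $h$. It also shows that the space of cusp forms of level $K$ has dimension $\ll I(e_{K(Z_0)},1)\ll C^nq^{(r-1)n}$.

\emph{Removing $R$.} Put $J=\lceil n/\deg w\rceil$, and write
$$h=\Big(h\sum_{j<J}(1-R)^j\Big)R+h(1-R)^J.$$
The function in parentheses has length at most $m+Cn$ and norm at most $C^n$, so the case already proved applies to the first term. The tempered eigenvalues of the second term are at most $C^{m+n}q^{-n}$. Its contributions to both sides of the proposition therefore lie within the error term.
\end{proof}

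\begin{proof}[Proof of Theorem \ref{main}]
Write $N=\sum_xc_xx$. Following \cite[Section 3]{Bin16}, put
$$e_N^{\new}=\bigotimes_{x\mid N}\ \sum_{i=0}^{\min(r,c_x)}(-1)^i\binom ri e_{K_0((c_x-i)x)}.$$
By \cite{JPS81, Ree91}, a generic representation of $G(F_x)$ with conductor exponent $c$ satisfies
$$\sum_{j\ge0}\dim\pi_x^{K_0(jx)}\,T^j=\frac{T^c}{(1-T)^r}.$$
So the local factor of $e_N^{\new}$ has trace $1$ on $\pi_x$ if $c=c_x$, and trace $0$ otherwise.

The function $e_N^{\new}$ is a combination of the $e_{K_0(N')}$ with $N'\le N$, and the absolute values of its coefficients sum to at most $2^{rn}$. Apply Proposition \ref{level} to each $N'$, with $h=h_V$. We obtain
$$\sum_{\pi\in\Fam(N)}\tr\pi_S(f_S)\,\widehat h_V(\pi)=v(N)f_S(1)h_V(1)+O\big(C^{m+n}q^{(r-1-\delta)n}\big).$$
Each local factor of $e_N^{\new}(1)$ is at least $(1-2^r/q)\,q_x^{(r-1)c_x}$. Since $q\ge2^{r+1}$, we have $v(N)\gg2^{-n}q^{(r-1)n}$, and the theorem follows.
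\end{proof}

Corollary \ref{long} is immediate. We finish with the two applications.

\begin{proof}[Proof of Corollary \ref{mult}]
We may assume that $s_0$ is unitary. For $T\ge1$, consider the symmetrized Fej\'er kernel
$$\Phi(s)=\sum_{\theta\in S_r}\ \prod_{i=1}^{r-1}\Big|\frac1T\sum_{k=0}^{T-1}(s_{\theta(i)}/s_{0,i})^k\Big|^2$$
on the compact torus of $\SL_r(\CC)$. It is nonnegative, and $\Phi(s_0)\ge1$. By Macdonald's formula, the Plancherel density on the torus is bounded in terms of $r$. So the Plancherel integral of $\Phi$ is at most $CT^{-(r-1)}$. By the Weyl character formula, $\Phi$ is a combination of characters of length at most $CT\deg x$, and the absolute values of the coefficients sum to at most $C$.

Take $T=\lfloor\eta\,n\log q/\deg x\rfloor$, with $\eta>0$ small in terms of $r$. For large $q$, the error in Theorem \ref{main} is then $O(q^{-\delta n/2})$. Trivial $V$ gives $\#\Fam(N)\sim v(N)$. Averaging $\Phi(s_x(\pi))$ over $\Fam(N)$ now proves the corollary.
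\end{proof}

\begin{proof}[Proof of Corollary \ref{curves}]
By Drinfeld's theorem \cite{Dri74}, the eigenvalues of $\Frob_x$ on $H^1(X_0(N))$ are the numbers $q_x^{1/2}\alpha^{\pm1}$, where $s_x(\pi)=(\alpha,\alpha^{-1})$. Here $\pi$ runs over the cuspidal representations of $\PGL_2$ with $\pi_\infty$ Steinberg, each with multiplicity $\dim(\pi^\infty)^{K_0(N)}$.

Apply Proposition \ref{level} with $S=\{\infty\}$ and $f_S$ a pseudo-coefficient of the Steinberg representation. Take first $h=1$, which gives $g_N\gg|N|$ for large $n$, and then the function $h$ with Satake transform $\alpha^k+\alpha^{-k}$. The Plancherel integral of the latter is $0$ for odd $k$ and $-(q_x-1)q_x^{-k/2}$ for even $k$. For large $q$ both errors are $O(|N|^{1-\delta/2})$, and $\delta/2=1/512$. The Lefschetz formula completes the proof.
\end{proof}

\end{document}
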